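\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,textwidth=15.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\mM}{\mathcal M}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\newcommand{\Der}{\mathcal D_{\geq 0}}
\newcommand{\D}{\mathrm D}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cmon}{\mathrm{Cmon}}
\newcommand{\SCh}{\mathrm{SCh}}
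\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\spine}{\mathrm{sp}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Categorical homology via ordinary homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical theorems of Dold--Thom and Dold--Kan describe infinite symmetric products and $H\bZ$-module spectra by chain complexes of abelian groups. We prove analogues for Heine's categorical homology in which the answer is again given by such chain complexes.

For every $(\infty,\infty)$-category and every $k$-cell $\alpha$ in it, the homotopy groups of the spaces of $k$-cells of the strict symmetric powers, stabilized along $\alpha$, are the ordinary homology groups of a subcategory determined by $\alpha$. We deduce that $H\bN$-module categorical spectra with adjoints are equivalent to skeletal diagrams of ordinary chain complexes indexed by filtered semilattices. This determines the categorical homology of all connected $(\infty,\infty)$-categories with adjoints, and of all symmetric monoidal $(\infty,\infty)$-categories with duals and adjoints. The results are integral and need no finiteness hypothesis.
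\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

Two theorems make classical homology both conceptual and calculable. By the Dold--Thom theorem \cite{DT}, the homotopy groups of the infinite symmetric product of a connected space are its reduced homology groups. By the Dold--Kan correspondence, $H\bZ$-module spectra are chain complexes. In both statements one side belongs to homotopy theory and the other to linear algebra.

Heine \cite{HeineH} defines the categorical homology of an $(\infty,\infty)$-category $X$ by smashing with the categorical spectrum $H\bN$. He identifies connective $H\bN$-modules with strict symmetric monoidal $(\infty,\infty)$-categories and with stratified simplicial commutative monoids, and he shows that categorical homology is assembled from the strict symmetric powers $\D^nX$. None of these descriptions is linear. Each involves a localization or a fibrant replacement, which creates new cells in all dimensions, and so none of them yields homotopy groups. This leaves open the question:
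\begin{center}
\emph{To what extent is categorical homology determined by ordinary homological algebra?}
\end{center}

Some restriction is unavoidable, since $X=\D^1X$ is a summand of its own unreduced categorical homology. The same is true classically. There one reaches a linear answer either by stabilizing along a base point, or by taking the reduced symmetric product of a connected space. We show that both procedures have exact counterparts. The base point becomes a base cell of any dimension, and connected spaces become connected $(\infty,\infty)$-categories with adjoints.

\subsubsection*{Faces}

The classical theorem sees only the path component of the base point. For higher categories the role of unions of path components is taken by \emph{faces}. A face is a subcategory that contains a composite precisely when it contains both factors. The faces of a space are the unions of its components, and the faces of a cell complex are its subcomplexes. The finitely generated faces form a semilattice, filtered by the dimension of the generators. The linear invariant of $X$ that governs this paper is the diagram of singular chain complexes
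\[
Q\longmapsto \bZ[|Q|],
\]
where $Q$ runs through this semilattice and $|Q|$ is the classifying space.

\subsubsection*{Dold--Thom and Dold--Kan}

We prove that near the large multiples of a cell $\alpha$, the symmetric powers of an arbitrary $(\infty,\infty)$-category converge to the ordinary homology of the face generated by $\alpha$. In the presence of adjoints no passage to the limit is needed. The diagram above then determines categorical homology completely, and diagrams of this kind classify all $H\bN$-modules with adjoints.

The proofs rest on three observations. First, strict commutativity forces the relation $g\circ f+w=g+f$, where $w$ is the cell along which $f$ and $g$ are composed. It follows that the additively invertible cells form a face. Second, a cell can be inverted additively in each space of pasting diagrams separately, without destroying the Segal condition. This gives control of the localization. Third, an adjoint of a cell produces a cycle which the cell absorbs, and this makes the stabilization constant.

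\section{Main results}

\subsubsection*{A Dold--Thom theorem for all higher categories}

For a $k$-cell $\beta$ of an $(\infty,\infty)$-category $Y$, let $\Hom_Y(\partial\beta)$ be the space of $k$-cells with the same boundary as $\beta$. A $k$-cell $\alpha$ of $X$ has a multiple $n\alpha$ in $\D^nX$, and adding $\alpha$ leads from $\D^nX$ to $\D^{n+1}X$.

\begin{theorem}[Theorem \ref{dt}, Corollary \ref{dtsym}]\label{A}
Let $X$ be an $(\infty,\infty)$-category, $k\geq0$, and $\alpha$ a $k$-cell of $X$. Let $Q$ be the smallest face of $X$ containing $\alpha$. For every $i\geq1$ there is a canonical isomorphism
\[
\colim_n\ \pi_i\bigl(\Hom_{\D^nX}(\partial(n\alpha)),\,n\alpha\bigr)\ \cong\ H_{k+i}(|Q|;\bZ).
\]
\end{theorem}

For a space $X$ and $k=0$ this is the theorem of Dold and Thom. We prove the statement for every cell of every connective $H\bN$-module, and on the level of spaces, so that $H_k$ appears as well.

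\subsubsection*{A Dold--Kan correspondence with ordinary chain complexes}

A \emph{semilattice of chain complexes} is a semilattice $L$, filtered by subsemilattices $L_k$, together with a functor $F$ from $L$ to the derived category of $\bZ$. It is \emph{skeletal} if $k$-dimensional homology is generated on $L_k$ with relations on $L_{k+1}$ (Definition \ref{skel}).

\begin{theorem}[Theorem \ref{dk}, Corollary \ref{dkstable}]\label{B}
The following categories are canonically equivalent:
\begin{enumerate}
\item $H\bN$-module categorical spectra with adjoints.
\item Skeletal semilattices of chain complexes, with filtration indexed by $\bZ$.
\end{enumerate}
Similarly, connective $H\bN$-modules with adjoints are equivalent to skeletal semilattices of connective chain complexes, with filtration indexed by $\bN$.
\end{theorem}

The module $\Gamma(L,F)$ attached to $(L,F)$ is explicit. Every cell has a label in $L$. A $k$-cell with given boundary consists of an element $e\in L_k$ above the labels of the boundary, and a filler of that boundary in the chain complex $F(e)$. For an arbitrary $(\infty,\infty)$-category $X$, the universal module with adjoints under the categorical homology of $X$ is $\Gamma$ of the diagram $Q\mapsto\bZ[|Q|]$.

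\subsubsection*{Categorical homology in the presence of adjoints}

\begin{theorem}[Theorem \ref{compute}]\label{C}
Let $X$ be a pointed $(\infty,\infty)$-category in which all objects are equivalent and all cells of positive dimension have left and right adjoints. The reduced categorical homology of $X$ is $\Gamma$ of the diagram $Q\mapsto\widetilde\bZ[|Q|]$. In particular, its monoid of $k$-fold endomorphisms of $0$, up to equivalence, is
\[
\coprod_{Q}\widetilde H_k(|Q|;\bZ),
\]
where $Q$ runs through the faces generated by the base point and finitely many $k$-cells.
\end{theorem}

There is a version for symmetric monoidal $(\infty,\infty)$-categories. If adjoints exist only up to dimension $d$, the conclusion holds for the cells of dimension at most $d$. We illustrate this with bordism categories in Example \ref{bord}. That example, and nothing else in the paper, assumes the cobordism hypothesis. We also characterize the vanishing of categorical homology (Corollary \ref{vanish}). We do not estimate the rate of convergence in Theorem \ref{A}.

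\subsubsection*{Relation to other work}

Categorical homology and its models are due to Heine \cite{HeineH}, who proves a Hurewicz theorem in \cite{HeineS}. The formula for the symmetric powers of the globes in \cite[\S4.9]{HeineH} is incorrect from dimension $2$ on. We correct it in Proposition \ref{globes}; the results that we quote from \cite{HeineH} do not depend on it.

Categorical spectra with adjoints are studied by Masuda \cite{Masuda} and Heine \cite{HeineA}. Following an outline of Lurie \cite{LurieTFT}, Heine \cite{HeineA} and Haugseng--Nikolaus \cite{HN} encode them by categorical chain complexes. Those results apply without an $H\bN$-action, and the terms of their complexes are symmetric monoidal categories with duals. Theorem \ref{B} shows that an $H\bN$-action reduces the whole structure to complexes of abelian groups and a filtered semilattice.

Several ingredients have precedents. The relation $g\circ f+w=g+f$ is Steiner's formula for composition \cite{Steiner} without cancellation, and in dimension one it is familiar from Petri nets \cite{MM}. Campion \cite{CampionD} obtains idempotents from dualizable objects with trivial self-symmetry; Lemmas \ref{retract} and \ref{absorb} extend this mechanism to all cells. Our use of telescopes follows the group completion theorem \cite{MS}. Face inclusions are discrete Conduch\'e functors, for which the compatibility of pullback with colimits is due to Loubaton \cite{Loubaton}; we include a proof in our case. The modules $\Gamma(L,F)$ resemble Haugseng's iterated spans with local systems \cite{Haugseng}. The term ``semilattice of chain complexes'' refers to Clifford's semilattices of groups \cite{Clifford}.

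\subsubsection*{Notation and terminology}

From now on, as in \cite{HeineH}, ``$\infty$-category'' means weak $(\infty,\infty)$-category with inductive equivalences, and ``category'' means $(\infty,1)$-category. We use the following notation.
\begin{itemize}
\item $\mS$ is the category of spaces, and $|X|$ is the classifying space of $X$.
\item $\Der$ is the connective part of the derived category of $\bZ$. We identify it with the category of grouplike strict commutative monoids in $\mS$, so that $\pi_k=H_k$. The unreduced and reduced chains of a space are $\bZ[-]$ and $\widetilde\bZ[-]$.
\item $\bD^k$ is the $k$-globe and $\partial\bD^k$ its boundary, with $\partial\bD^0=\emptyset$.
\item $X_\theta=\Map(\theta,X)$ for $\theta$ in Joyal's category $\Theta$, and $X_k=X_{\bD^k}$ is the space of \emph{$k$-cells}. The $j$-dimensional source and target are $s_j$ and $t_j$. Composition along a $j$-cell is $\circ_j$.
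\item A \emph{$k$-boundary} in $X$ is a functor $b:\partial\bD^k\to X$. The $\infty$-category of $k$-cells with boundary $b$ is $\Mor_X(b)$, and $\Hom_X(b)$ is its maximal subspace. For $k=0$ these are $X$ and $X_0$.
\item $c(X)=\colim_k\pi_0X_k$ is the set of classes of cells, where a cell is identified with its identity. An equality of cells is an equality in $c(X)$.
\item A \emph{semilattice} is a poset with finite joins, including a least element $0$. Homomorphisms preserve finite joins.
\end{itemize}

\section{Recollection on higher categories}

This section lists the results from the literature on which the proofs rely.

\subsection{\texorpdfstring{$\infty$}{Infinity}-categories as presheaves}

Let $\mP=\Fun(\Theta^\op,\mS)$. For presheaves $A_1,\dots,A_m$ let $[m](A_1,\dots,A_m)$ be given by Rezk's intertwining functor. If the $A_l$ are $\infty$-categories, this is the $\infty$-category with objects $0,\dots,m$ and $\Mor(i,j)=A_{i+1}\times\dots\times A_j$ for $i\leq j$. The suspension $SA=[1](A)$ preserves pullbacks.

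Every $\theta\in\Theta$ has the form $[m](\theta_1,\dots,\theta_m)$. Its spine
\[
\spine(\theta)=S\spine(\theta_1)\vee\dots\vee S\spine(\theta_m)
\]
is a finite colimit of globes. Each of these globes is a retract of $\theta$: collapse the other wedge summands and use induction. A presheaf is \emph{Segal} if it is local for the spine inclusions. The notation $\Mor$ and $\Hom$ extends to Segal presheaves $N$, with $\Mor_N(b)_\theta$ the fiber of $N_{S^k\theta}\to\Map(\partial\bD^k,N)$ over $b$. Let $J$ be the nerve of the walking isomorphism.

\begin{theorem}\label{standard}
\leavevmode
\begin{enumerate}
\item $\infty\Cat$ is the localization of $\mP$ at the spine inclusions and the maps $S^jJ\to\bD^j$, $j\geq0$. The localization functor $A\mapsto\widehat A$ preserves finite products, and $\infty\Cat$ is closed under filtered colimits in $\mP$.
\item $S$ preserves local equivalences, and $SA_1\vee\dots\vee SA_m\to[m](A_1,\dots,A_m)$ is a local equivalence.
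\item Let $N$ be Segal and $b$ a $k$-boundary in $N$. Then $\Mor_N(b)\to\Mor_{\widehat N}(b)$ is a local equivalence, and it is surjective on components of the spaces of objects.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite{Rezk}, and \cite{Loubaton}, \cite[\S3]{CampionP} for unbounded dimension. Statement (3) is the usual description of completion; compare \cite{AF}. A Segal presheaf is a not necessarily complete category enriched in Segal presheaves. One localizes it by first localizing the morphism objects, which is possible as this preserves products, and then completing. Completion is fully faithful and essentially surjective \cite[\S5.6]{GH}. This gives (3) for $k\leq1$, and the general case follows by iteration.

\subsection{Strict symmetric monoidal \texorpdfstring{$\infty$}{infinity}-categories}

A \emph{strict commutative monoid} in a category with finite products is a model of the Lawvere theory of commutative monoids.

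\begin{notation}
Let $\mM=\Cmon(\infty\Cat)$ be the category of strict commutative monoids in $\infty\Cat$. We call its objects \emph{modules} and write their monoid structure additively. For $M\in\mM$ let $\Omega M=\Mor_M(0,0)\in\mM$. Let
\[
\bN[X],\qquad\widetilde\bN[X],\qquad\bN\otimes X
\]
be the free module on an $\infty$-category, a pointed $\infty$-category, and a symmetric monoidal $\infty$-category $X$, respectively.
\end{notation}

The following is contained in \cite[\S\S4.4--4.6]{HeineH}.

\begin{theorem}\label{heine}
\leavevmode
\begin{enumerate}
\item $\mM$ is presentable. Its finite coproducts are products, and its sifted colimits are computed in $\infty\Cat$. The forgetful functor from strict commutative monoids to $\mathbb E_\infty$-monoids preserves colimits, both in $\infty\Cat$ and in $\mS$.
\item $\mM$ is a localization of $\Cmon(\mP)$ by the functor $A\mapsto\widehat A$. The module $\bN[X]=\coprod_n\D^nX$ is the localization of $\theta\mapsto\Sym(X_\theta)$, where $\Sym$ is the free strict commutative monoid on a space.
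\item $\mM$ is equivalent to the category of connective $H\bN$-module categorical spectra, and the three free modules correspond to $H\bN\wedge X_+$, $H\bN\wedge X$ and $H\bN\wedge B^\infty X$. The category of all $H\bN$-modules is the limit of $\cdots\xrightarrow{\Omega}\mM\xrightarrow{\Omega}\mM$.
\end{enumerate}
\end{theorem}

\begin{notation}\label{gp}
Let $M\mapsto M^\gp$ be left adjoint to the inclusion $\Der\subset\mM$. Composing left adjoints gives
\[
\bN[X]^\gp=\bZ[|X|],\qquad\widetilde\bN[X]^\gp=\widetilde\bZ[|X|],\qquad(\bN\otimes X)^\gp=H\bZ\wedge K(X),
\]
where $K(X)$ is the connective spectrum given by the group completion of $|X|$.
\end{notation}

\begin{remark}\label{telescope}
Let $R$ be a strict commutative monoid in spaces and $\tau:\bN\to R$ an element. The pushout $R[-\tau]$ of $R$ along $\bN\to\bZ$ is universal among the monoids under $R$ in which $\tau$ is invertible. By Theorem \ref{heine}(1) it is the relative tensor product of $R$ and $\bZ$ over $\bN$. The $\bN$-set $\bZ$ is the colimit of $\bN\xrightarrow{+1}\bN\xrightarrow{+1}\cdots$. Hence
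\[
R[-\tau]\simeq\colim\bigl(R\xrightarrow{+\tau}R\xrightarrow{+\tau}\cdots\bigr).
\]
In particular, inverting $\tau$ preserves finite limits of monoids under $\bN$.
\end{remark}

\section{A Dold--Thom theorem for higher categories}

In this section we compute the effect of inverting a cell of a module, and deduce Theorem \ref{A}.

\subsection{Composition and addition}

Let $M$ be a module. Addition is a functor $M\times M\to M$, so there is a natural equivalence
\[
(g+g')\circ_j(f+f')\simeq g\circ_jf+g'\circ_jf'.
\]
We call it \emph{interchange}. Strict commutativity gives a further relation.

\begin{lemma}\label{exchange}
Let $j<k$, let $f,g$ be $k$-cells and $a$ a $j$-cell of $M$, and put $w=t_jf$. For any identification $s_jg\simeq a+w$ we have
\[
g\circ_j(a+f)+w=g+f.
\]
In particular, $g\circ_jf+t_jf=g+f$ for every composable pair.
\end{lemma}

\begin{proof}
Let $\bN^2\to M_j$ be the map of strict commutative monoids given by $a$ and $w$. Let $A$ and $B$ be the pullbacks of $t_j:M_k\to M_j$ and $s_j:M_k\to M_j$ along it. Composition defines a map of monoids $A\times_{\bN^2}B\to M_k$. Since $\bN^2$ is discrete,
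\[
\pi_0(A\times_{\bN^2}B)=\pi_0A\times_{\bN^2}\pi_0B.
\]
Here $f\in A$ lies over $(0,1)$ and $g\in B$ lies over $(1,1)$, and identities give elements $a,w$ of both $A$ and $B$. In this commutative monoid
\[
(a+f,\,g)+(w,\,w)=(a+w,\,g)+(f,\,w).
\]
Applying composition gives the claim.
\end{proof}

\begin{lemma}\label{retract}
Let $\beta$ be a $j$-cell of $M$ and $\eta:0\to z$ a morphism of $\Omega^jM$. If the $(j+1)$-cell $\beta+\eta:\beta\to\beta+z$ has a retraction, then it is an equivalence.
\end{lemma}

\begin{proof}
Let $r$ be a retraction. Interchange gives $(\beta+\eta)\circ_jr=r+\eta$. By Lemma \ref{exchange} this equals $r\circ_j(\beta+\eta)+z=\id_{\beta+z}$. So both composites of $r$ and $\beta+\eta$ are equivalences.
\end{proof}

\subsection{Faces}

\begin{definition}
A \emph{face} of an $\infty$-category $X$ is a subset $Q\subset c(X)$ such that:
\begin{enumerate}
\item If $\alpha\in Q$, then all $s_j\alpha$ and $t_j\alpha$ lie in $Q$.
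\item For every composable pair, $g\circ_jf\in Q$ if and only if $f\in Q$ and $g\in Q$.
\end{enumerate}
A face of a pointed $\infty$-category is required to contain the base point. A face of a symmetric monoidal $\infty$-category or of a module is required to contain $0$, and to contain $f+g$ if and only if it contains $f$ and $g$.
\end{definition}

A set $Q$ of cells that is closed under sources, targets and composites spans an $\infty$-category. Its space $Q_\theta$ is the union of those components of $X_\theta$ in which all cells of $\theta$ go to $Q$. We regard faces as subobjects in this way; a face of a module is a module. Faces are stable under intersections, directed unions and preimages, and a face of a face is a face.

\begin{notation}
Let $\gen\alpha$ be the smallest face containing $\alpha$. A \emph{filtered semilattice} is a semilattice $L$ with an exhaustive sequence of subsemilattices $L_0\subset L_1\subset\cdots$. Let $L(X)$ be the filtered semilattice in which $L_k(X)$ consists of the faces generated by finitely many $k$-cells. For a module one generator suffices, since $\gen\alpha\vee\gen\beta=\gen{\alpha+\beta}$.
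\end{notation}

\begin{construction}
Let $L$ be a filtered semilattice. We define a strict $\omega$-category $\nu L$. Its $k$-cells are the tables
\[
x=(x_0^-,x_0^+,\dots,x_{k-1}^-,x_{k-1}^+,x_k)
\]
in which the entries of index $j$ lie in $L_j$ and are below all entries of larger index. Sources and targets are given by truncation, and identities repeat the top entry. The composite $y\circ_jx$ has the common entries of $x$ and $y$ below index $j$, the entries $x_j^-,y_j^+$ at index $j$, and the joins of the entries above index $j$.

A composite can be an identity only if both factors are, provided that it is formed along a cell of the next lower dimension. So $\nu L$ is gaunt, and it is a set-valued object of $\infty\Cat$. Entrywise join makes it a module.
\end{construction}

\begin{lemma}\label{nu}
Let $X$ be an $\infty$-category, a pointed or symmetric monoidal $\infty$-category, or a module. Maps $X\to\nu L$ in the respective category correspond bijectively to filtered homomorphisms $L(X)\to L$.
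\end{lemma}

\begin{proof}
Taking top entries identifies functors $X\to\nu L$ with functions $\sigma:c(X)\to L$ that send $k$-cells into $L_k$, send composites to joins, and satisfy $\sigma(s_j\alpha),\sigma(t_j\alpha)\leq\sigma(\alpha)$. The functor is recovered as $\alpha\mapsto(\sigma s_0\alpha,\sigma t_0\alpha,\dots,\sigma\alpha)$. As $\nu L$ is set-valued, preserving the extra structure is a property: $\sigma$ must send the base point or unit to $0$, and sums to joins.

For such a $\sigma$ the sets $\{\sigma\leq e\}$ are faces. So $\gen\alpha\mapsto\sigma(\alpha)$ extends to a unique filtered homomorphism. Conversely, $\alpha\mapsto\gen\alpha$ has all the listed properties.
\end{proof}

In particular, $L(X)$ is functorial in $X$. Taking $L_0=L=\{0<1\}$ and $Q=\sigma^{-1}(0)$, the proof also identifies faces with maps to $\nu\{0<1\}$.

\begin{proposition}\label{universal}
Let $Q$ be a face of an $\infty$-category $X$.
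\begin{enumerate}
\item For every presheaf $A$ over $X$, the map $A\times_XQ\to\widehat A\times_XQ$ is a local equivalence.
\item Pullback along $Q\to X$ preserves colimits of $\infty$-categories. The same holds for faces of pointed $\infty$-categories, symmetric monoidal $\infty$-categories and modules, in the respective categories.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Colimits in $\mP$ are universal. So the maps over $X$ whose pullback to $Q$ is a local equivalence form a strongly saturated class. Since $X$ is local, $A\to\widehat A$ lies in the strongly saturated class generated by the maps of Theorem \ref{standard}(1), equipped with maps to $X$. It therefore suffices to pull these back along a face of their target.

A proper face of $\bD^j$ is contained in $\partial\bD^j=S^j\emptyset$, and over this subobject $S^jJ\to\bD^j$ is an isomorphism.

Let $Q$ be a face of $\theta=[m](\theta_1,\dots,\theta_m)$. Let $Q_l\subset\theta_l$ be the face of those cells which lie in $Q$ when viewed as cells from $l-1$ to $l$. As $Q$ is closed under composites and factors, it is the disjoint union of the $\infty$-categories $[p](Q_{i+1},\dots,Q_{i+p})$, where $\{i,\dots,i+p\}$ runs through the maximal intervals of objects of $Q$. The presheaf $Q\cap\spine(\theta)$ is the disjoint union of the corresponding wedges of the $S(Q_l\cap\spine(\theta_l))$. By induction on dimension and Theorem \ref{standard}(2), its inclusion in $Q$ is a local equivalence.

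(2): For $\infty$-categories this follows from (1). In the pointed case, weakly contractible colimits are computed in $\infty\Cat$, and the initial object is preserved. In the two monoidal cases, sifted colimits are computed in $\infty\Cat$. Finite coproducts are products, and they are preserved because a sum lies in $Q$ exactly when its summands do.
\end{proof}

\begin{proposition}\label{free}
Let $\Lambda$ be one of the functors $\bN[-]$, $\widetilde\bN[-]$, $\bN\otimes-$. Then $Q\mapsto\Lambda Q$ is an isomorphism of filtered semilattices $L(X)\cong L(\Lambda X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{nu} both filtered semilattices corepresent $L\mapsto\Map(X,\nu L)$. So they are isomorphic, by the map sending $Q$ to the face $P$ generated by its image. As this map reflects the order, $Q$ is the preimage of $P$. It remains to prove the following: for a face $P$ of a module $M$ and any $X\to M$, the map
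\begin{equation}\label{bc}
\Lambda(X\times_MP)\to\Lambda X\times_MP
\end{equation}
is an equivalence.

Let $\Lambda=\bN[-]$ and $Q=X\times_MP$. Then $\Sym(X_\theta)=\Sym(Q_\theta)\times\Sym(X_\theta\setminus Q_\theta)$, and the preimage of $P_\theta$ is the first factor. So \eqref{bc} is an equivalence by Theorem \ref{heine}(2) and Proposition \ref{universal}(1).

In the other two cases both sides of \eqref{bc} preserve colimits in $X$, by Proposition \ref{universal}(2). We may thus assume that $X$ is free on an $\infty$-category $Y$, that is, $X=Y_+$ or $X=\coprod_nY^n_{h\Sigma_n}$. By Proposition \ref{universal}(2) again, $X\times_MP$ is then free on $Y\times_MP$. This reduces the claim to the first case.
\end{proof}

Call a cell of a module $M$ a \emph{unit} if it is invertible in the commutative monoid $c(M)$.

\begin{proposition}\label{units}
Every unit $k$-cell with $k\geq1$ is an equivalence. The units form a face, namely $\gen0$, and this face lies in $\Der$.
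\end{proposition}

\begin{proof}
Let $\beta+\beta'=0$ for $k$-cells $\beta,\beta'$, and write $s,t,\circ$ for $s_{k-1},t_{k-1},\circ_{k-1}$. By interchange,
\[
0=(t\beta+\beta')\circ(\beta+s\beta')=(\beta+t\beta')\circ(s\beta+\beta').
\]
So $\beta+s\beta'$ has a retraction and $\beta+t\beta'$ has a section. Adding $s\beta$ and $t\beta$, respectively, shows that $\beta$ has both.

Units are closed under sums, summands, sources and targets. By Lemma \ref{exchange} they are closed under composites. Suppose that $g\circ_jf$ is a unit, and let $w=t_jf$. By Lemma \ref{exchange}, $f$ and $g$ are units once $w$ is. Passing to $(j+1)$-sources, we may assume that $f:a\to w$ and $g$ are $(j+1)$-cells. Then $a$ is a unit and $g\circ_jf$ is an equivalence, so $f$ has a retraction. Choose a $j$-cell $a'$ with $a+a'\simeq0$. Then $f+a':0\to w+a'$ is a morphism of $\Omega^jM$ with a retraction. It is an equivalence by Lemma \ref{retract}, applied with $\beta=0$. Hence $w+a'=0$.

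So the units form a face. It is the smallest one, since units are summands of $0$. All its cells are equivalences, so it is a grouplike monoid in spaces.
\end{proof}

\subsection{Inverting a cell}

For a $k$-cell $\alpha$ of a module put
\[
\bar\alpha=\alpha+\sum_{j<k}(s_j\alpha+t_j\alpha).
\]

\begin{proposition}\label{invert}
Let $\alpha$ be a $k$-cell of a module $M$ such that $\gen\alpha=M$.
\begin{enumerate}
\item For every $k$-boundary $b$ in $M$, the maps $\beta\mapsto\beta-n\bar\alpha$ induce an equivalence
\[
\colim_n\Mor_M(b+n\,\partial\bar\alpha)\to\Mor_{M^\gp}(b).
\]
In particular, the colimit is a space.
\item If $\partial\alpha=0$, then $\Hom_M(b)\to\Hom_{M^\gp}(b)$ is surjective on $\pi_0$ for every $j$-boundary $b$ with $j<k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T\in\Cmon(\mP)$ be free on $\bD^k$. So $T_\theta$ is the free commutative monoid on the finite set of functors $\theta\to\bD^k$. Let $T'$ be its levelwise group completion. The cell $\alpha$ defines a map $T\to M$. Let $N$ be the pushout of $M\leftarrow T\to T'$ in $\Cmon(\mP)$. Then $N_\theta=M_\theta[-\tau]$ for any $\tau\in T_\theta$ in which every generator occurs.

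\emph{Step 1: $N$ is Segal.} Fix $\theta$ and let $\tau\in T_\theta$ be the sum of the generators. Every globe $\bD^j$ in the spine of $\theta$ is a retract of $\theta$. So every generator of $T_j$ occurs in the restriction of $\tau$, and $N_j=M_j[-\tau]$. The Segal map of $N$ at $\theta$ is therefore obtained from that of $M$ by inverting $\tau$. It is an equivalence by Remark \ref{telescope}.

\emph{Step 2: the morphism objects of $N$.} For every $k$-boundary in $\bD^k$, the $\infty$-category of cells with that boundary is empty or a point. So every functor $S^k\theta\to\bD^k$ factors uniquely through $S^k\theta\to S^k\bD^0=\bD^k$. The sum of the generators of $T_k$ maps to $\bar\alpha$. Hence
\[
N_{S^k\theta}=M_{S^k\theta}[-\bar\alpha],
\]
naturally in $\theta$. The argument of Step 1 applies to $\partial\bD^k$, which is a finite colimit of globes that are retracts of $\bD^k$. It gives $\Map(\partial\bD^k,N)=\Map(\partial\bD^k,M)[-\partial\bar\alpha]$. Taking fibers over $b$, we get
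\[
\Mor_N(b)\simeq\colim_n\Mor_M(b+n\,\partial\bar\alpha).
\]
This filtered colimit of $\infty$-categories is local. By Theorem \ref{standard}(3) it agrees with $\Mor_{\widehat N}(b)$.

\emph{Step 3: $\widehat N=M^\gp$.} By Proposition \ref{units} the units of $\widehat N$ form a face $U$. The preimage of $U$ in $M$ is a face containing $\alpha$, so it is $M$. Every cell of $N$ is a difference of two cells from $M$. Therefore $N\to\widehat N$ factors through $U$. By the universal property of $\widehat N$, the monomorphism $U\to\widehat N$ has a section. So $\widehat N=U$ lies in $\Der$.

For $G\in\Der$ every $G_\theta$ is grouplike, so $\Map(T',G)\simeq\Map(T,G)$. Hence
\[
\Map(\widehat N,G)\simeq\Map(N,G)\simeq\Map(M,G).
\]
Thus $\widehat N=M^\gp$, which proves (1).

If $\partial\alpha=0$ and $j<k$, all generators of $T_j$ map to $0$, so $N_j=M_j$. Now (2) follows from the surjectivity in Theorem \ref{standard}(3).
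\end{proof}

\subsection{Stabilization along a cell}

Next we show that it suffices to stabilize along $\alpha$ itself.

\begin{theorem}\label{dt}
Let $\alpha$ be a $k$-cell of a module $M$, and let $P=\gen\alpha$. The maps $\phi\mapsto\phi-n\alpha$ induce an equivalence of spaces
\[
\colim\bigl(\Hom_P(\partial\alpha)\xrightarrow{+\alpha}\Hom_P(\partial(2\alpha))\xrightarrow{+\alpha}\cdots\bigr)\ \simeq\ \Omega^kP^\gp.
\]
\end{theorem}

\begin{proof}
The module $P$ is generated by $\alpha$ as a face of itself, so Proposition \ref{invert} applies to it. For $k=0$ this is the claim. Let $k\geq1$ and $G=P^\gp$.

For an element $\beta$ of the free commutative monoid on $\alpha$ and the $s_j\alpha,t_j\alpha$, put $Y(\beta)=\Hom_P(\partial\beta)$. Let $q:Y(\beta)\to\Omega^kG$ be the map $\phi\mapsto\phi-\beta$. The maps $q$ commute with the translations $Y(\beta)\to Y(\beta+\gamma)$. By Proposition \ref{invert} they induce an equivalence
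\begin{equation}\label{barversion}
\colim_nY(n\bar\alpha)\simeq\Omega^kG.
\end{equation}

Let $w=s_j\alpha$ with $j<k$. Define
\[
W:Y(\beta+w)\to Y(\beta+\alpha),\qquad W(\phi)=(t_j\beta+\alpha)\circ_j\phi.
\]
Interchange gives $W(\phi+w)\simeq\phi+\alpha$, naturally in $\phi\in Y(\beta)$. We use the case $\phi=\beta$ to identify the target of $W$ with $Y(\beta+\alpha)$.

The same formula defines $W$ in $G$. There, translation by $\beta+w$ identifies $\Omega^kG$ with the space of cells having the boundary of $\beta+w$. For $\xi\in\Omega^kG$ interchange gives
\[
W(\xi+\beta+w)\simeq\xi+W(\beta+w)\simeq\xi+\beta+\alpha,
\]
naturally in $\xi$. Hence $qW\simeq q$. For $w=t_j\alpha$, the map $W(\phi)=\phi\circ_j(s_j\beta+\alpha)$ has the same two properties.

The cell $n\bar\alpha$ is the sum of $n\alpha$ and $2kn$ cells of the form $s_j\alpha$ or $t_j\alpha$. Treating these one at a time, we obtain a map $C_n:Y(n\bar\alpha)\to Y((2k+1)n\alpha)$ such that
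\begin{enumerate}
\item[(a)] $qC_n\simeq q$, and
\item[(b)] the composite of $C_n$ with the translation $Y(n\alpha)\to Y(n\bar\alpha)$ is homotopic to translation by $2kn\alpha$.
\end{enumerate}

Let $Y=\colim_nY(n\alpha)$, and let $K$ be a finite complex. We claim that $q:[K,Y]\to[K,\Omega^kG]$ is a bijection of sets of free homotopy classes. It is surjective by \eqref{barversion} and (a). Suppose that two maps $K\to Y(n\alpha)$ become homotopic in $\Omega^kG$. By \eqref{barversion}, after increasing $n$, they become homotopic in $Y(n\bar\alpha)$. By (b) they then become homotopic in $Y((2k+1)n\alpha)$. This proves the claim.

Finally, $Y$ is the degree $0$ part of the monoid $\bigl(\coprod_nY(n\alpha)\bigr)[-\alpha]$, and $q$ is a map of monoids. The case $K=\ast$ shows that $Y$ is grouplike. For grouplike monoids $[S^i,-]=\pi_0\times\pi_i$ when $i\geq1$. So $q$ is an equivalence.
\end{proof}

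\begin{corollary}\label{dtsym}
Let $\alpha$ be a $k$-cell of an $\infty$-category $X$, and let $Q=\gen\alpha\subset X$. For $i\geq1$,
\[
\colim_n\ \pi_i\bigl(\Hom_{\D^nX}(\partial(n\alpha)),n\alpha\bigr)\cong H_{k+i}(|Q|;\bZ).
\]
If $k\geq1$, then moreover $\colim_n\pi_0\Hom_{\D^nQ}(\partial(n\alpha))\cong H_k(|Q|;\bZ)$.
\end{corollary}

\begin{proof}
By Proposition \ref{free}, the face of $\bN[X]$ generated by $\alpha$ is $\bN[Q]$. Its group completion is $\bZ[|Q|]$. The spaces of cells of $\D^nQ$ are unions of components of those of $\D^nX$. Now apply Theorem \ref{dt}.
\end{proof}

\section{A Dold--Kan correspondence for higher categories with adjoints}

In this section we prove Theorem \ref{B}.

\begin{definition}
Let $0\leq d\leq\infty$. A module or symmetric monoidal $\infty$-category \emph{has adjoints up to dimension $d$} if its objects are dualizable and its $j$-cells have left and right adjoints for all finite $j$ with $1\leq j\leq d$. For $d=\infty$ we say that it \emph{has adjoints}. An $H\bN$-module categorical spectrum has adjoints if each of its constituent modules does.
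\end{definition}

\subsection{Semilattices of chain complexes}

\begin{definition}\label{skel}
A \emph{semilattice of connective chain complexes} is a pair $(L,F)$ of a filtered semilattice $L$ and a functor $F:L\to\Der$. A morphism $(L,F)\to(L',F')$ is a filtered homomorphism $\phi:L\to L'$ together with a transformation $\pi:F\to F'\phi$. We write $\SCh$ for the resulting category.

The pair $(L,F)$ is \emph{skeletal} if the following conditions hold for all $e\in L$ and all $k$.
\begin{enumerate}
\item[(S1)] Every class in $H_kF(e)$ comes from $H_kF(e')$ for some $e'\in L_k$ with $e'\leq e$.
\item[(S2)] Let $e'\in L_k$ with $e'\leq e$. A class in $H_kF(e')$ that vanishes in $H_kF(e)$ already vanishes in $H_kF(e'')$ for some $e''\in L_{k+1}$ with $e'\leq e''\leq e$.
\end{enumerate}
\end{definition}

The conditions are automatic if $L_0=L$. The category $\SCh$ is a cartesian and cocartesian fibration over the category of filtered semilattices. Its fibers are the categories $\Fun(L,\Der)$, and the transport functors are restriction and left Kan extension.

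\begin{construction}
The inclusions $P\subset M$ with $P\in L(M)$ span a full subcategory of the arrow category of $\mM$. It is the cocartesian fibration over $\mM$ classified by $M\mapsto L(M)$. The functor $(P\subset M)\mapsto P^\gp$ on it defines a functor
\[
\Phi:\mM\to\SCh,\qquad\Phi M=\bigl(L(M),\ P\mapsto P^\gp\bigr).
\]
\end{construction}

By Proposition \ref{free} and Notation \ref{gp}, the values of $\Phi$ on free modules are
\begin{equation}\label{phifree}
\begin{aligned}
\Phi\,\bN[X]&=\bigl(L(X),\ Q\mapsto\bZ[|Q|]\bigr),\\
\Phi\,\widetilde\bN[X]&=\bigl(L(X),\ Q\mapsto\widetilde\bZ[|Q|]\bigr),\\
\Phi(\bN\otimes X)&=\bigl(L(X),\ Q\mapsto H\bZ\wedge K(Q)\bigr).
\end{aligned}
\end{equation}

\begin{proposition}
The functor $\Phi$ has a right adjoint $\Gamma:\SCh\to\mM$.
\end{proposition}

\begin{proof}
Since $\mM$ is presentable and $\SCh$ is locally small, it suffices to show that $\Phi$ preserves colimits. Let $u_i:M^i\to M$ be a colimit cocone. By Lemma \ref{nu} it induces a colimit cocone of filtered semilattices. By \cite[\S4.3.1]{HTT}, it remains to check that it gives a colimit cocone in $\Fun(L(M),\Der)$ after left Kan extension.

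The left Kan extension of $\Phi M^i$ has at $P\in L(M)$ the value $\colim Q^\gp$, where $Q$ runs through the elements of $L(M^i)$ contained in $u_i^{-1}P$. These form a directed family with union $u_i^{-1}P$. So the value is $(u_i^{-1}P)^\gp$. By Proposition \ref{universal}(2), the colimit of these over $i$ is $P^\gp$.
\end{proof}

\begin{notation}
Let $(\phi,\pi):\Phi M\to(L,F)$ be a morphism. The \emph{label} of a cell $\beta$ of $M$ is $\phi\gen\beta\in L$. For $e\in L$, the cells with label at most $e$ form a face $M_{\leq e}$, and $\pi$ induces a map of modules $\pi_e:M_{\leq e}\to F(e)$. For a $k$-boundary $b$ in $M_{\leq e}$, let $\Hom^e_M(b)\subset\Hom_M(b)$ be the subspace of cells with label exactly $e$. We obtain a map
\begin{equation}\label{compare}
\pi_e:\Hom_M^e(b)\to\Hom_{F(e)}(\pi_eb).
\end{equation}
\end{notation}

\begin{proposition}\label{cells}
\leavevmode
\begin{enumerate}
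\item For $M=\Gamma(L,F)$ and the counit, the map \eqref{compare} is an equivalence for all $e\in L_k$ and all $k$-boundaries $b$ in $M_{\leq e}$.
\item Let $(\phi,\pi):\Phi M\to(L,F)$ be any morphism. Suppose that \eqref{compare} is an equivalence for all $k\leq d$, all $e\in L_k$ and all $k$-boundaries $b$ in $M_{\leq e}$. Then the adjunct $M\to\Gamma(L,F)$ is an equivalence on $k$-cells for all $k\leq d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): By adjunction, $\Hom_{\Gamma(L,F)}(b)$ is the space of extensions of the adjunct $\Phi\bN[\partial\bD^k]\to(L,F)$ of $b$ to $\Phi\bN[\bD^k]$. The semilattice $L(\partial\bD^k)$ has the greatest element $\partial\bD^k$. The semilattice $L(\bD^k)$ arises from it by adjoining a new greatest element $\bD^k$, which first appears in filtration $k$.

An extension of the homomorphism is therefore an element $e\in L_k$ above the image of $\partial\bD^k$. This element is the label of the cell. Given $e$, an extension of the transformation is an extension of $\bN[\partial\bD^k]^\gp\to F(e)$ to $\bN[\bD^k]^\gp$, that is, a point of $\Hom_{F(e)}(\pi_eb)$. The adjunct of a cell is obtained by applying $\Phi$ and then the counit, so this identification is \eqref{compare}.

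(2): The adjunct preserves labels and commutes with the maps $\pi_e$. By (1) it is thus an equivalence on $\Hom(b)=\coprod_e\Hom^e(b)$ for every $k$-boundary $b$ with $k\leq d$. The space of $k$-boundaries is a limit of spaces of cells of lower dimension. So the claim follows by induction on $k$.
\end{proof}

\begin{corollary}\label{hasadj}
The module $\Gamma(L,F)$ has adjoints.
\end{corollary}

\begin{proof}
Let $\beta:x\to y$ be a $k$-cell with $k\geq1$, and let $e\in L_k$ be its label. The cell $\pi_e\beta$ of the space $F(e)$ is an equivalence. By Proposition \ref{cells}(1), an inverse of it lifts to a cell $\beta':y\to x$ with label $e$. Choose a unit and a counit exhibiting $\pi_e\beta'$ as a left, or as a right, adjoint of $\pi_e\beta$. Since $e\in L_{k+1}$, they lift to $(k+1)$-cells with label $e$.

The composites in the triangle identities have label $e$, and so do $\id_\beta$ and $\id_{\beta'}$. Their images in $F(e)$ agree. Hence the triangle identities hold by Proposition \ref{cells}(1). For an object $\beta$ the same argument applies, starting from the additive inverse of $\pi_e\beta$ and its duality data.
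\end{proof}

\subsection{Absorbing a cycle}

Next we show that adjoints make the telescope of Proposition \ref{invert} constant.

\begin{lemma}\label{absorb}
Let $M$ be a module with adjoints up to dimension $k$, and let $\beta$ be a $k$-cell. There is a morphism $\eta:0\to z$ in $\Omega^kM$ such that $\beta+\eta$ is an equivalence and $\gen z=\gen\beta$.
\end{lemma}

\begin{proof}
If $\beta+\eta$ is an equivalence, then $\beta=\beta+z$, and so $z\in\gen\beta$. It therefore suffices to arrange that $\beta+\eta$ is an equivalence and $\beta\in\gen z$.

For $k=0$, let $z=\beta+\beta^\vee$ and let $\eta$ be the coevaluation. A triangle identity gives a retraction of $\beta+\eta$, so Lemma \ref{retract} applies.

Let $k\geq1$, and suppose first that $\beta:0\to y$ is a morphism of $\Omega^{k-1}M$. Let $\beta^R$ be a right adjoint. Put $z=\beta^R\circ_{k-1}\beta$, and let $\eta$ be the unit. Then $\beta\in\gen z$. By interchange $\beta\circ_{k-1}\eta=\beta+\eta$, and this cell has a retraction by a triangle identity. Again Lemma \ref{retract} applies.

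We reduce the general case to this one by taking mates. For objects $x,y$ of $M$ there is an equivalence
\[
\Mor_M(x,y)\to\Mor_M(0,y+x^\vee),\qquad\phi\mapsto(\phi+x^\vee)\circ_0\mathrm{coev}.
\]
For $1\leq j\leq k-1$ and morphisms $f,g:0\to y$ of $\Omega^{j-1}M$ there is an equivalence
\[
\Mor(f,g)\to\Mor_{\Omega^jM}(0,f^R\circ_{j-1}g),\qquad\phi\mapsto(f^R\circ_{j-1}\phi)\circ_j\eta_f,
\]
where $\eta_f$ is the unit of $f\dashv f^R$. Apply the first equivalence, and then the second one for $j=1,\dots,k-1$. This yields an equivalence
\[
m:\Mor_M(\partial\beta)\to\Mor_{\Omega^{k-1}M}(0,y')
\]
for some object $y'$ of $\Omega^{k-1}M$.

The functor $m$ is built from addition of fixed cells and composition with fixed cells along dimensions below $k$. Hence $\beta\in\gen{m\beta}$, and by interchange $m(\beta+\xi)=m\beta+\xi$ for every cell $\xi$ of $\Omega^kM$. Choose $\eta:0\to z$ for $m\beta$ as above. Then $m(\beta+\eta)$ is an equivalence, so $\beta+\eta$ is one. Moreover $\beta\in\gen{m\beta}\subset\gen z$.
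\end{proof}

\begin{theorem}\label{unit}
If a module $M$ has adjoints up to dimension $d$, then the unit $M\to\Gamma\Phi M$ is an equivalence on $k$-cells for all $k\leq d$.
\end{theorem}

\begin{proof}
Let $k\leq d$, let $P\in L_k(M)$, and let $b$ be a $k$-boundary in $P$. Put $Y=\Hom_P(b)$, and let $Y'\subset Y$ be the subspace of cells that generate $P$. By Proposition \ref{cells}(2), we have to show that $Y'\to\Hom_{P^\gp}(b)$ is an equivalence.

Apply Lemma \ref{absorb} to a $k$-cell $\beta$ generating $P$. We get $\eta:0\to z$ in $\Omega^kM$ with $\gen z=P$. The cell $\eta$ lies in $P$, since it is a summand of $\beta+\eta=\id_\beta$. As $\partial z=0$, Proposition \ref{invert}(1) gives
\[
\Hom_{P^\gp}(b)\simeq\colim\bigl(Y\xrightarrow{+z}Y\xrightarrow{+z}\cdots\bigr).
\]
The map $+z$ sends $Y$ into $Y'$. So it suffices to show that it restricts to an equivalence $Y'\to Y'$.

Let $\gamma\in Y'$. Lemma \ref{absorb} gives $z'\in\Omega^kM$ with $\gen{z'}=P$ and $\gamma+z'=\gamma$. By Proposition \ref{invert}(1), the telescope of $+z'$ on $\Omega^kP$ is a space. Hence $\eta+nz'$ is an equivalence for some $n$. It follows that $\gamma+\eta=\gamma+nz'+\eta$ is an equivalence.

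Adding $\eta$ defines a functor $Y'\times\bD^1\to\Mor_P(b)$. We have just seen that it takes values in the maximal subspace. It is thus a homotopy from the identity of $Y'$ to $+z$.
\end{proof}

\subsection{The correspondence}

\begin{lemma}\label{isskel}
If a module $M$ has adjoints, then $\Phi M$ is skeletal.
\end{lemma}

\begin{proof}
Let $P\in L(M)$ and $k\geq0$. Choose $m>k+1$ with $P\in L_m(M)$. By Lemma \ref{absorb}, $P$ is generated by an $m$-cell with boundary $0$. So Proposition \ref{invert}(2) applies to $P$ in dimensions $k$ and $k+1$. It shows that every class in $H_kP^\gp$ is represented by an object $a$ of $\Omega^kP$. It also shows that the class of $a$ vanishes only if there is a $(k+1)$-cell $\gamma:0\to a$ in $P$.

The first statement gives (S1), with $e'=\gen a$. For (S2), let $P'\in L_k(M)$ be contained in $P$. Represent the given class by an object $a$ of $\Omega^kP'$, choose $\gamma$ as above, and take $e''=P'\vee\gen\gamma$.
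\end{proof}

\begin{lemma}\label{conservative}
Let $(L',F')\to(L,F)$ be a morphism of skeletal objects whose image under $\Gamma$ is an equivalence. Then it is an equivalence.
\end{lemma}

\begin{proof}
By Proposition \ref{cells}(1), the space of objects of $\Omega^k\Gamma(L,F)$ is
\begin{equation}\label{cycles}
\coprod_{e\in L_k}\Omega^kF(e).
\end{equation}
Each summand has a zero element, and the given map is additive on each summand. So $L'_k\to L_k$ is bijective for every $k$, and we identify $L'$ with $L$. Moreover $H_kF'(e)\to H_kF(e)$ is bijective for $e\in L_k$. By (S1) it is surjective for every $e\in L$.

Let $\xi\in H_kF'(e)$ map to zero. By (S1) it comes from some $\xi'\in H_kF'(e')$ with $e'\in L_k$. The pair $(e',\xi')$ defines an object $a$ of $\Omega^k\Gamma(L,F')$. By (S2), the image of $\xi'$ vanishes in $H_kF(e'')$ for some $e''\in L_{k+1}$ with $e'\leq e''\leq e$. So $\Gamma(L,F)$ has a cell $0\to a$ with label $e''$. Then $\Gamma(L,F')$ has one too. Hence $\xi'$ vanishes in $H_kF'(e'')$, and $\xi=0$.
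\end{proof}

\begin{theorem}\label{dk}
The adjunction $\Phi\dashv\Gamma$ restricts to an equivalence between modules with adjoints and skeletal semilattices of connective chain complexes. The functor $\Gamma\Phi$ is left adjoint to the inclusion of modules with adjoints into $\mM$.
\end{theorem}

\begin{proof}
By Corollary \ref{hasadj} and Lemma \ref{isskel}, the adjunction restricts to these subcategories. Its unit is an equivalence there by Theorem \ref{unit}. By a triangle identity, $\Gamma$ sends the counit to an equivalence. So the counit at a skeletal object is an equivalence by Lemma \ref{conservative}.

Let $T=\Gamma\Phi$, with unit $u$. For every module $M$ the map $u_{TM}$ is an equivalence, since $TM$ has adjoints. Both $u_{TM}$ and $Tu_M$ are sections of the multiplication $TTM\to TM$, so $Tu_M$ is an equivalence too. By \cite[Proposition 5.2.7.4]{HTT}, $T$ is a localization. Its essential image consists of the modules with adjoints.
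\end{proof}

Definition \ref{skel} makes sense for filtrations indexed by $\bZ$ and functors to the unbounded derived category of $\bZ$.

\begin{corollary}\label{dkstable}
The category of $H\bN$-module categorical spectra with adjoints is equivalent to the category of skeletal semilattices of unbounded chain complexes with filtration indexed by $\bZ$.
\end{corollary}

\begin{proof}
For $(L,F)\in\SCh$ put $\Omega(L,F)=(L_{\bullet+1},\Omega F)$, where $\Omega$ is the loop functor of $\Der$. This operation preserves skeletal objects.

A $k$-cell of $\Omega M$ is a $(k+1)$-cell of $M$. This gives a filtered homomorphism $\phi:L_\bullet(\Omega M)\to L_{\bullet+1}(M)$. Together with the maps $P\to\Omega\phi(P)\to\Omega(\phi(P)^\gp)$, it defines a natural morphism $\Phi\Omega M\to\Omega\Phi M$. For $M=\Gamma(L,F)$, compose it with $\Omega$ of the counit. By Proposition \ref{cells}(1), the composite satisfies the hypothesis of Proposition \ref{cells}(2). So its adjunct $\Omega\Gamma(L,F)\to\Gamma\Omega(L,F)$ is an equivalence.

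Thus the equivalence of Theorem \ref{dk} commutes with $\Omega$, and we may pass to the limit along $\Omega$. On one side we get $H\bN$-modules with adjoints, by Theorem \ref{heine}(3). On the other side $\Omega$ leaves the underlying semilattice unchanged and shifts its filtration, and the limit of $\Der$ along $\Omega$ is the unbounded derived category. So we get the category in the statement.
\end{proof}

\section{Computations of categorical homology}

\subsection{Higher categories with adjoints}

\begin{theorem}\label{compute}
Let $0\leq d\leq\infty$.
\begin{enumerate}
\item Let $X$ be a pointed $\infty$-category in which all objects are equivalent and the $j$-cells have left and right adjoints for $1\leq j\leq d$. Then the map
\[
\widetilde\bN[X]\to\Gamma\bigl(L(X),\ Q\mapsto\widetilde\bZ[|Q|]\bigr)
\]
is an equivalence on $k$-cells for all $k\leq d$.
\item Let $X$ be a symmetric monoidal $\infty$-category with adjoints up to dimension $d$. Then the map
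\[
\bN\otimes X\to\Gamma\bigl(L(X),\ Q\mapsto H\bZ\wedge K(Q)\bigr)
\]
is an equivalence on $k$-cells for all $k\leq d$.
\end{enumerate}
In particular, for $k\leq d$ the spaces of objects of $\Omega^k\widetilde\bN[X]$ and $\Omega^k(\bN\otimes X)$ are, respectively,
\[
\coprod_{Q\in L_k(X)}\Omega^k\widetilde\bZ[|Q|]\qquad\text{and}\qquad\coprod_{Q\in L_k(X)}\Omega^{\infty+k}\bigl(H\bZ\wedge K(Q)\bigr).
\]
\end{theorem}

\begin{proof}
Let $M$ be the free module in question. By Theorem \ref{unit}, \eqref{phifree} and \eqref{cycles}, it suffices to show that $M$ has adjoints up to dimension $d$.

Let $A$ be the set of cells $\beta$ of $M$ such that $s_0\beta$ and $t_0\beta$ are dualizable, and the $j$-cells $s_j\beta$ and $t_j\beta$ have both adjoints for $1\leq j\leq d$. It is closed under sources and targets. A composite of $j$-cells along a $(j-1)$-cell has adjoints if both factors do. The same holds for sums and for composites along lower cells, since these operations are functors of two variables. Sums of dualizable objects are dualizable. Hence $A$ spans a submodule of $M$.

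This submodule contains the image of $X$; in case (1), all objects of $X$ map to $0$. By the universal property of $M$, the monomorphism $A\to M$ has a section. So $A=M$.
\end{proof}

\begin{corollary}
Let $f:X\to Y$ be a pointed functor of $\infty$-categories as in Theorem \ref{compute}(1), with $d=\infty$. Then $f$ induces an equivalence on reduced categorical homology if and only if the following conditions hold:
\begin{enumerate}
\item $L(f):L(X)\to L(Y)$ is an isomorphism of filtered semilattices.
\item $|Q|\to|L(f)Q|$ is an integral homology equivalence for every $Q\in L(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both modules have adjoints by the preceding proof. Apply Theorem \ref{dk} and \eqref{phifree}.
\end{proof}

\begin{example}\label{bord}
Let $\Bord_n$ be the oriented bordism $(\infty,n)$-category, and let $\Bord_\infty=\colim_n\Bord_n$. For $1\leq n\leq\infty$ it has adjoints up to dimension $n-1$ \cite{LurieTFT}. The spectrum $K(\Bord_n)$ is the Madsen--Tillmann spectrum $\Sigma^nMTSO(n)$ \cite{GMTW,SP}, which is $MSO$ for $n=\infty$.

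Assume the cobordism hypothesis. The module $\nu\{0<1\}$ has adjoints, being $\Gamma$ of the zero diagram, and its space of objects consists of two points. So there are exactly two symmetric monoidal functors $\Bord_n\to\nu\{0<1\}$. Hence $\Bord_n$ has exactly two faces: the contractible face of empty bordisms, and the whole, which is generated by a point. By Theorem \ref{compute}(2), for $k<n$ the space of objects of $\Omega^k(\bN\otimes\Bord_n)$ is
\[
\{\emptyset\}\ \sqcup\ \Omega^{\infty+k}\bigl(H\bZ\wedge\Sigma^nMTSO(n)\bigr).
\]
By the Thom isomorphism, its set of components is $\{\emptyset\}\sqcup H_k(BSO(n);\bZ)$.
\end{example}

The next statement needs no adjoints.

\begin{corollary}\label{vanish}
Let $X$ be a pointed $\infty$-category. Then $\widetilde\bN[X]$ lies in $\Der$ if and only if $X$ has no proper face, and in that case $\widetilde\bN[X]=\widetilde\bZ[|X|]$. In particular, $\widetilde\bN[X]=0$ if and only if $X$ has no proper face and $|X|$ is acyclic.
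\end{corollary}

\begin{proof}
By Proposition \ref{units}, a module $M$ lies in $\Der$ exactly when $M=\gen0$, that is, when $L(M)$ is trivial. Apply Proposition \ref{free} and Notation \ref{gp}.
\end{proof}

\subsection{Cell complexes and globes}

For cell complexes, the groups in Theorem \ref{A} and the diagram $\Phi\bN[X]$ are computed by cellular chains.

\begin{example}
Let $X'=X\sqcup_{\partial\bD^k}\bD^k$. Faces are maps to $\nu\{0<1\}$. So a face of $X'$ is a compatible pair of faces of $X$ and $\bD^k$, and by Proposition \ref{universal} it is their pushout. It is therefore either a face $Q$ of $X$, or of the form $Q\sqcup_{\partial\bD^k}\bD^k$ for a face $Q$ containing the attaching map.

By induction, the faces of an $\infty$-category built from $\emptyset$ by finitely many such attachments are its subcomplexes. The classifying space functor preserves pushouts and sends $\partial\bD^k\to\bD^k$ to the inclusion of a sphere in a disk. So $\bZ[|Q|]$ has one generator for each cell of the subcomplex $Q$.
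\end{example}

\begin{proposition}\label{globes}
Let $k\geq1$ and $n\geq0$. Then $\D^n(\bD^k)$ is the gaunt $\omega$-category with objects $0,\dots,n$ and
\[
\Mor(i,j)=\D^{j-i}(\bD^{k-1})\quad\text{for }i\leq j,\qquad\Mor(i,j)=\emptyset\quad\text{for }i>j,
\]
in which composition is addition.
\end{proposition}

\begin{proof}
Let $Y=\bD^{k-1}$. The set of functors $[m](\theta_1,\dots,\theta_m)\to SY$ consists of the two constant functors and the elements of $\coprod_lY_{\theta_l}$. Its $n$-th symmetric power is
\[
\coprod_{0\leq i_0\leq\dots\leq i_m\leq n}\ \prod_{l=1}^m\Sym^{i_l-i_{l-1}}(Y_{\theta_l}),
\]
where $i_l$ counts the summands that send $l$ to $1$. By induction on $k$, starting from $\D^n(\bD^0)=\bD^0$, this is the nerve of the stated gaunt $\omega$-category. So it is already local, and Theorem \ref{heine}(2) applies.
\end{proof}

\begin{remark}
In \cite[\S4.9]{HeineH} it is asserted that $\D^n(\bD^k)$ is the wedge $(\bD^k)^{\vee n}$. This holds for $k\leq1$. For $k\geq2$ the morphism category from $0$ to $2$ has three objects in $\D^2(\bD^k)$ and four in $\bD^k\vee\bD^k$. The discrepancy is an instance of Lemma \ref{exchange}: if $f,g:x\to y$ are the two non-identity $1$-cells of $\bD^k$, then both $(g+y)\circ_0(f+x)$ and $(f+y)\circ_0(g+x)$ are equal to $f+g$.
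\end{remark}

\end{document}
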